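# The Alexandersson–Féray positivity conjecture for Jack Kostka functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson and Féray conjectured that two families of functions on Young diagrams, the Jack Kostka functions and the shifted Jack polynomials, are positive in the falling factorial basis of multirectangular coordinates. We prove the conjecture for all Kostka functions, with integrality, using a new positive formula for Jack polynomials. For shifted Jack polynomials we prove positivity at every real α > 0, which settles the open zonal case. We also prove the conjectured coefficientwise positivity in α for shapes with at most two rows or at most two columns.

## 1. Introduction

### The problem

Let $J_\lambda$ be the integral Jack symmetric function with parameter $\alpha$ [M, VI.10], and let $\mathbb N=\{0,1,2,\dots\}$. The *Kostka function* of a partition $\mu$ is
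$$\mathfrak K_\mu(\lambda)=\frac{[m_{\mu\cup 1^{|\lambda|-|\mu|}}]\,J_\lambda}{(|\lambda|-|\mu|)!},$$
with value $0$ if $|\lambda|<|\mu|$. Let $J^\star_\mu$ be the shifted Jack polynomial [OO], normalized to have top-degree term $J_\mu$.

For $\mathbf p,\mathbf r\in\mathbb N^d$, let $\mathbf r^{\mathbf p}$ be the diagram with $p_i$ rows of length $r_i+\dots+r_d$ for each $i$. Equivalently, it has $r_j$ columns of height $p_1+\dots+p_j$ for each $j$. Every polynomial in $\mathbf p,\mathbf r$ has a unique expansion in the basis
$$\binom{\mathbf p}{\mathbf a}\binom{\mathbf r}{\mathbf b}=\prod_{i=1}^d\binom{p_i}{a_i}\binom{r_i}{b_i}.$$
We call the coefficients its *Newton coefficients*. They are positive multiples of its falling factorial coefficients.

**Conjecture** (Alexandersson–Féray [AF, Conjecture 1.4]). For all $\mu$ and $d$, the Newton coefficients of the following polynomials lie in $\mathbb Q_{\ge0}[\alpha]$:

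- **(K)** $\mathfrak K_\mu(\mathbf r^{\mathbf p})$;
- **(J)** $\alpha^{|\mu|-\mu_1}J^\star_\mu(\mathbf r^{\mathbf p})$.

### Previous results

Knop and Sahi [KS] proved that the monomial coefficients of $J_\lambda$ lie in $\mathbb N[\alpha]$. This is positivity of the values of $\mathfrak K_\mu$, whereas (K) asks for positivity of all its iterated finite differences.

Alexandersson and Féray proved (K) and (J) at $\alpha=1$, and for general $\alpha$ when $\mu$ has one part. They checked $|\mu|\le9$, $d=4$ by computer. They explicitly left open the zonal case $\alpha=2$ [AF, §1.6].

For real $\alpha>0$, Sahi [S] proved that the values $J^\star_\mu(\lambda)$ are nonnegative, and Chen and Sahi [CS] proved that they are monotone in $\lambda$. Two neighbouring conjectures have also been settled: Lassalle's conjecture on Jack characters [BD] and the Knop–Sahi conjecture on interpolation polynomials [NSS]. Both concern monomial expansions after sign changes of the variables. I know of no cases of (K) or (J) in the literature beyond those of [AF].

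### New results

**Theorem A.** Conjecture (K) holds. More precisely, for all $\mu$ and $d$, the Newton coefficients of $\mathfrak K_\mu(\mathbf r^{\mathbf p})$ lie in $\mathbb N[\alpha]$.

**Theorem B.** For all $\mu$ and $d$, the Newton coefficients of $\alpha^{|\mu|-\mu_1}J^\star_\mu(\mathbf r^{\mathbf p})$ lie in $\mathbb Q[\alpha]$. Moreover:

1. Each is either identically zero or strictly positive for all real $\alpha>0$.
2. If $\mu$ has at most two rows or at most two columns, they lie in $\mathbb N[\alpha]$.

In particular, the case $\alpha=2$ holds for both families. I do not prove coefficientwise positivity in $\alpha$ in (J) when $\mu$ has at least three rows and at least three columns.

Theorem A rests on a new formula for $J_\lambda$. A filling $T$ of $\lambda$ by positive integers is *column-injective* if no column repeats an entry. Write $T(i,c)$ for the entry in row $i$ and column $c$.

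Let $\pi$ be a permutation of the columns $1,\dots,\lambda_1$. Start each cycle at its minimum and list the cycles by increasing minima. Erasing the parentheses gives a word $\hat\pi$. A *link* of $\pi$ is a pair $(b,c)$ such that $c=\pi(b)$ is not the minimum of its cycle. For a link, put
$$I=\{i:T(i,b)=T(i,c)\},\qquad q_i=\#\{e:\ c<e\le\lambda_i,\ e\text{ comes after }c\text{ in }\hat\pi\}.$$
The weight of the link is $0$ if $T(i,b)=T(j,c)$ for some $i<j$. Otherwise it is
$$\prod_{i\in I}\bigl(\alpha(q_i+1)+\lambda'_c-i+1\bigr)-\prod_{i\in I}\bigl(\alpha q_i+\lambda'_c-i+1\bigr).\tag{1}$$
This is a polynomial with coefficients in $\mathbb N$ in $\alpha$, the $q_i$, and the leg lengths $\lambda'_c-i$. It vanishes if $I=\emptyset$. Let $\operatorname{wt}(T,\pi)$ be the product of the weights of all links.

**Theorem C.** Summing over column-injective fillings $T$ of $\lambda$ and permutations $\pi$ of its columns,
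$$J_\lambda=\sum_{T,\pi}\operatorname{wt}(T,\pi)\,x^T.$$

For example, take $\lambda=(2,1)$. The identity contributes $2e_2e_1$ and the transposition contributes $\alpha m_{21}$. The total is $(\alpha+2)m_{21}+6m_{111}=J_{21}$.

### Method and credit

Alexandersson, Haglund and Wang [AHW] expose hidden positivity in Jack polynomials by passing to binomial bases in $\alpha$. They use Stirling expansions and the rook factorization of Goldman, Joichi and White [GJW]. We apply these two devices to the shape variables $\mathbf p,\mathbf r$, in Sections 3 and 4 respectively.

The Knop–Sahi formula is not directly suited to this, because its weights depend on which columns are adjacent. Theorem C removes that dependence. Trading adjacency for cycles is the idea behind Foata's fundamental transformation and the Feller coupling. A bijection in this spirit handles the one-part case in [AF], whose §1.4 asks for an extension to all $\mu$.

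## 2. Proof of Theorem C

We work over $\mathbb Q(\alpha)$ in $N\ge\ell(\lambda)$ variables. It suffices to prove the formula for every such $N$.

In this section a *word* has distinct letters from $\{1,\dots,N\}$. Let $W_h$ be the set of words of length $h$, and $W_h(B)$ the subset with letters in $B$. Put $x^v=\prod_i x_{v_i}$. We use the evaluation [M, VI.10]
$$Z_\nu:=J_\nu(1^N)=\prod_{s\in\nu}(N+\operatorname{ct}(s)),\qquad \operatorname{ct}(i,j)=\alpha(j-1)-(i-1).\tag{2}$$

### 2.1. Nonsymmetric Jack polynomials

For $\eta\in\mathbb N^N$, let $E_\eta$ be the nonsymmetric Jack polynomial of [KS]. By [KS, Theorem 5.1], $E_\eta(1^N)\neq0$. For $w\in W_N$ put
$$E_\eta[w]=E_\eta(x_{w_1},\dots,x_{w_N})/E_\eta(1^N).$$
Let $s_i$ exchange positions $i$ and $i+1$, and let
$$\bar\eta_i=\alpha\eta_i-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}.$$
In our normalization, Lemma 2.4, Proposition 4.3, Corollary 4.2 and Lemma 2.3 of [KS] give the following.

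- **(E1)** If $\eta_i=\eta_{i+1}$, then $E_\eta[s_iw]=E_\eta[w]$.
- **(E2)** If $\eta_i>\eta_{i+1}$ and $\delta=\bar\eta_i-\bar\eta_{i+1}$, then $(\delta+1)E_\eta[w]=\delta E_{s_i\eta}[s_iw]+E_{s_i\eta}[w]$.
- **(E3)** $E_{(\eta_2,\dots,\eta_N,\eta_1+1)}[w_2\cdots w_Nw_1]=x_{w_1}E_\eta[w]$.
- **(E4)** If $\eta$ rearranges the partition $\nu$, then $\sum_{w\in W_N}E_\eta[w]=N!\,J_\nu/Z_\nu$.

### 2.2. A reproducing kernel

For parameters $z=(z_1,z_2,\dots)$ and words $w\in W_h$, $v\in W_n$, define
$$K_z(w,v)=\prod_{i=1}^{\min(h,n)}\begin{cases}z_i+n-i+1&\text{if }w_i=v_i,\\ 0&\text{if }w_i\in\{v_{i+1},\dots,v_n\},\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 1.**

(a) Suppose $z_i=0$ for $i>n$. For $v\in W_n$ and $w\in W_h$ with $h<N$,
$$\sum_{b\notin w}K_z(wb,v)=(z_{h+1}+N-h)K_z(w,v).$$

(b) Suppose $m\le n=|B|$ and $z_i=0$ for $i>m$. For $u\in W_m(B)$ and any word $w$,
$$\sum_{v\in W_n(B)}K_z(w,v)K_z(v,u)=K_z(w,u)\prod_{i=1}^n(z_i+n-i+1).$$

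*Proof.* (a) This is clear if $h\ge n$ or $K_z(w,v)=0$. Otherwise $w$ avoids $v_{h+1},\dots,v_n$. The new factor is $z_{h+1}+n-h$ for one letter $b$, is $1$ for $N-n$ letters, and is $0$ for the rest.

(b) We use induction on $n$, the case $n=0$ being trivial. Let a prime denote deletion of the first entry, if there is one. Then
$$K_z(w,v)=\kappa(w,v)K_{z'}(w',v'),$$
where $\kappa$ is the factor with $i=1$, taken to be $1$ if either word is empty.

As $v$ ranges over $W_n(B)$, both $\kappa(w,v)$ and $\kappa(v,u)$ depend only on $v_1$. The second vanishes if $v_1\in u'$. For every other $v_1$, the induction hypothesis applies to the sum over $v'\in W_{n-1}(B\setminus\{v_1\})$. It remains to show
$$\sum_{v_1\in B}\kappa(w,v)\kappa(v,u)=(z_1+n)\kappa(w,u).$$

If $w_1\in B$, only $v_1=w_1$ contributes, and it gives the right side. If $w$ is empty or $w_1\notin B$, then $\kappa(w,v)=\kappa(w,u)=1$. The sum is then $(z_1+m)+(n-m)$ if $m\geq1$, and $n=z_1+n$ if $m=0$. ∎

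The next lemma extends the computation in [KS, Lemma 4.4]. A set written inside $E[\cdots]$ stands for any ordering of it, when (E1) makes the choice irrelevant.

**Lemma 2.** Let $\sigma_1\ge\dots\ge\sigma_m>t\ge0$, and let all entries of $\rho$ be less than $t$. Suppose $(\rho,\sigma,t^k)$ has length $N$. Put $n=m+k$ and $z_i=\alpha(\sigma_i-t)$ for $i\le m$. If $|B|=n$, $v\in W_n(B)$ and $yv\in W_N$, then
$$\prod_{i=1}^m(z_i+n-i+1)\;E_{(\rho,\sigma,t^k)}[yv]=\sum_{u\in W_m(B)}K_z(v,u)\,E_{(\rho,t^k,\sigma)}[y,B\setminus u,u].$$

*Proof.* We move $\sigma_m,\sigma_{m-1},\dots,\sigma_1$ in turn to the right past the block $t^k$.

Consider the move of $\sigma_i$. Let $b_0,\dots,b_k$ be the letters in the $k+1$ positions involved, and fix all other letters. Let $\phi_j$ be $E_\eta[\cdots b_0\cdots b_k\cdots]$, where $\eta$ is the composition in which $\sigma_i$ has passed $j$ copies of $t$. By (E1), as these letters are permuted, $\phi_k$ depends only on the last one. Write $\phi_k=f(b_k)$.

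The exchange relating $\phi_{j-1}$ to $\phi_j$ has
$$\delta_j=\bigl(\alpha\sigma_i-(i-1)\bigr)-\bigl(\alpha t-(m+j-1)\bigr)=z_i+m-i+j.$$
Define $\delta_{k+1}$ by the same formula. Since $\delta_j+1=\delta_{j+1}$, descending induction using (E2) gives
$$\delta_{k+1}\phi_j=\delta_{j+1}f(b_j)+\sum_{l>j}f(b_l).$$
In particular,
$$(z_i+n-i+1)\phi_0=(z_i+m-i+1)f(b_0)+\sum_{l\ge1}f(b_l).$$

At this stage $b_0=v_i$. The move therefore selects a letter
$$u_i\in B\setminus\{v_1,\dots,v_{i-1},u_{i+1},\dots,u_m\},$$
with weight $z_i+m-i+1$ if $u_i=v_i$ and weight $1$ otherwise. These restrictions and weights, taken over all $i$, are those of $K_z(v,u)$. ∎

### 2.3. Removing an arbitrary column

For a partition $\nu$, padded with zeros to length $N$, and for $w\in W_h$, define
$$G_\nu(w)=\frac{Z_{\nu+1^h}}{N!}\sum_yE_\nu[wy].$$
Here $\nu+1^h$ adds $1$ to the first $h$ parts, and $y$ runs over the orderings of the unused letters. By (E4) and (2), we have $G_\nu(\emptyset)=J_\nu$, $G_\emptyset(w)=1$, and, for $h<N$,
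$$\sum_{b\notin w}G_\nu(wb)=(\alpha\nu_{h+1}+N-h)G_\nu(w).\tag{3}$$

Let $n$ be $0$ or a column height of $\nu$, and let $v\in W_n$. Applying (E3) $n$ times gives
$$A_\nu(v):=x^vG_{\nu-1^n}(v)=\frac{Z_\nu}{N!}\sum_yE_{(\nu_{>n},\,\nu_{\le n})}[yv],\tag{4}$$
where $\nu_{\le n}=(\nu_1,\dots,\nu_n)$ and $\nu_{>n}=(\nu_{n+1},\dots,\nu_N)$. Hence, by (E4),
$$J_\nu=\sum_{v\in W_n}x^vG_{\nu-1^n}(v).\tag{5}$$

**Proposition 3.** Put $z^c_i=\alpha\max(\nu_i-c,0)$. For every word $w$,
$$G_\nu(w)=J_\nu+\sum_{c=1}^{\nu_1}\ \sum_{v\in W_{\nu'_c}}\bigl(K_{z^{c-1}}(w,v)-K_{z^c}(w,v)\bigr)\,x^v\,G_{\nu-1^{\nu'_c}}(v).\tag{6}$$

*Proof.* Put $S(n,c)=\sum_{v\in W_n}K_{z^c}(w,v)A_\nu(v)$. Since $S(0,\nu_1)=J_\nu$, formula (6) follows by telescoping from the two identities
$$G_\nu(w)=S(\nu'_1,0),\qquad S(\nu'_c,c)=S(\nu'_{c+1},c)\quad(1\le c\le\nu_1).$$

For the first identity, let $\ell=\nu'_1$. By (2),
$$Z_{\nu+1^N}=Z_\nu\,(N-\ell)!\prod_{i\le \ell}(\alpha\nu_i+N-i+1).$$
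For $w\in W_N$, the identity is therefore Lemma 2 with $t=0$ and $\rho$ empty, combined with (4) and (E1). It extends to shorter words by (3) and Lemma 1(a).

For the second identity, put $n=\nu'_c$, $m=\nu'_{c+1}$ and $z=z^c$. We may assume $m<n$. Then $\nu_{\le n}=(\nu_{\le m},c^{n-m})$, the entries of $\nu_{\le m}$ exceed $c$, and those of $\nu_{>n}$ are less than $c$.

Group the words $v$ by their letter set $B$. Apply Lemma 2 with $t=c$ to (4), and then sum over $v\in W_n(B)$ by Lemma 1(b). The products in the two lemmas have ratio $(n-m)!$, so
$$\begin{aligned}
S(n,c)&=\frac{Z_\nu}{N!}\sum_{|B|=n}\sum_y\sum_{u\in W_m(B)}(n-m)!\,K_z(w,u)\,E_{(\nu_{>n},\,c^{n-m},\,\nu_{\le m})}[y,B\setminus u,u]\\
&=\frac{Z_\nu}{N!}\sum_{u\in W_m}K_z(w,u)\sum_{\tilde y}E_{(\nu_{>n},\,c^{n-m},\,\nu_{\le m})}[\tilde yu].
\end{aligned}$$
Here $y$ orders the complement of $B$, and $\tilde y$ orders the complement of $u$.

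Summing (E2) over $\tilde y$ shows that the last inner sum is unchanged when the first $N-m$ entries of the composition are rearranged. Rearrange them to $\nu_{>m}$. By (4), the result is $S(m,c)$. ∎

### 2.4. Iteration

Every subset of the columns of $\lambda$ forms a partition. Expand $J_\lambda$ by repeating the following two steps until no columns remain.

- In a factor $J_\nu$, use (5) to remove the remaining column of smallest index and fill it with $v$. This column opens a new cycle.
- In a factor $G_\nu(w)$, the word $w$ fills the column $b$ just removed. Apply (6). The term $J_\nu$ closes the current cycle. Each other term appends a remaining column $c$ to the cycle and fills it with $v$.

Each pair $(T,\pi)$ arises exactly once, and its columns are removed in the order $\hat\pi$.

When $c$ is appended, each row $i\le\lambda'_c$ has exactly $q_i$ remaining cells to the right of $c$. The two kernel parameters in (6) are then $\alpha(q_i+1)$ and $\alpha q_i$. So the difference of kernels is the weight of the link $(b,c)$. This proves Theorem C. ∎

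## 3. Proof of Theorem A

Extract the coefficient of $x^{(\mu,1^{|\lambda|-|\mu|})}$ in Theorem C. The weights depend only on equalities between entries. We may therefore erase the last $|\lambda|-|\mu|$ letters, each of which occurs once, and this cancels the factorial in the definition of $\mathfrak K_\mu$. Thus
$$\mathfrak K_\mu(\lambda)=\sum_{T,\pi}\operatorname{wt}(T,\pi),\tag{7}$$
where $T$ now runs over column-injective *partial* fillings of content $\mu$. A blank cell counts as unequal to every other cell. Formula (7) also holds for $|\lambda|<|\mu|$, when the sum is empty.

Call a row or column *active* if it contains a filled cell. A link involving an inactive column has $I=\emptyset$ and so has weight zero. Every element of a nontrivial cycle belongs to a link. Hence we may assume that $\pi$ fixes all inactive columns.

Let $\lambda=\mathbf r^{\mathbf p}$. Its rows form blocks of sizes $p_i$, and its columns form blocks of sizes $r_j$. A row in block $i$ meets a column in block $j$ exactly when $i\le j$.

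The *pattern* of $(T,\pi)$ is obtained by deleting the inactive rows and columns, while remembering the order and the blocks of the active ones. There are at most $|\mu|$ active rows and at most $|\mu|$ active columns. So the patterns belong to a finite set that does not depend on $\mathbf p,\mathbf r$.

A pair $(T,\pi)$ is determined by its pattern and its *gaps*. A block of size $p$ with $s$ active lines has gaps $g_0,\dots,g_s$, which count the inactive lines before, between and after the active ones. These are arbitrary nonnegative integers with sum $p-s$.

Fix a pattern. It determines the links, their sets $I$, and which links are given weight zero by the condition preceding (1). The other quantities in (1) behave as follows.

- Each leg length $\lambda'_c-i$ is a nonnegative constant plus a sum of row gaps.
- Each $q_i$ is a nonnegative constant plus a sum of column gaps. Indeed, the pattern fixes the order of the active columns in $\hat\pi$. An inactive column $e>c$ is a fixed point larger than the minimum of the cycle of $c$, so it always comes after $c$.

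For a fixed pattern, the weight is therefore a polynomial in the gaps with coefficients in $\mathbb N[\alpha]$. Expand each power of a gap using Stirling numbers of the second kind:
$$g^e=\sum_j j!\,S(e,j)\binom gj.$$
Then sum over the gaps of each block using
$$\sum_{g_0+\dots+g_s=p-s}\ \prod_{l=0}^s\binom{g_l}{j_l}=\binom{p}{s+j_0+\dots+j_s}.$$
This identity holds for every $p\in\mathbb N$, since both sides have generating function $t^D/(1-t)^{D+1}$ with $D=s+\sum_l j_l$.

Each pattern thus contributes an $\mathbb N[\alpha]$-linear combination of the products $\binom{\mathbf p}{\mathbf a}\binom{\mathbf r}{\mathbf b}$. ∎

## 4. Shifted Jack polynomials at positive α

### 4.1. A column expansion

Write $J_\mu=H_\mu P_\mu=H'_\mu Q_\mu$, where $P_\mu$ and $Q_\mu$ are dual bases for the Jack scalar product. In terms of arm and leg lengths,
$$H_\mu=\prod_{s\in\mu}(\alpha a(s)+l(s)+1),\qquad H'_\mu=\prod_{s\in\mu}(\alpha a(s)+l(s)+\alpha).$$
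Let $f^\perp$ denote the adjoint of multiplication by $f$. The Pieri rule [M, VI (6.24) and VI.10] reads
$$e_k^\perp Q_\mu=\sum_\nu\psi'_{\mu/\nu}Q_\nu,\qquad \psi'_{\mu/\nu}=\prod_s\frac{b_\mu(s)}{b_\nu(s)},\qquad b_\mu(s)=\frac{\alpha a_\mu(s)+l_\mu(s)+1}{\alpha a_\mu(s)+l_\mu(s)+\alpha}.$$
The sum is over vertical strips $\mu/\nu$ of size $k$. The product is over the cells of $\nu$ whose column meets the strip and whose row does not. Each $\psi'_{\mu/\nu}$ is positive for $\alpha>0$. It is also regular at $\alpha=0$, because these cells have $l_\mu(s)\ge1$.

For a symmetric function $f$, put
$$Y_f(\lambda)=\langle J_\lambda,\ f\exp(e_1/\alpha)\rangle.$$
Let $P^*_\mu=J^\star_\mu/H_\mu$. By [OO, (5.2)], for $|\lambda|\ge|\mu|$,
$$P^*_\mu(\lambda)=\frac{|\lambda|!}{(|\lambda|-|\mu|)!}\,\frac{\langle J_\lambda,e_1^{|\lambda|-|\mu|}P_\mu\rangle}{\langle J_\lambda,e_1^{|\lambda|}\rangle},$$
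and $P^*_\mu(\lambda)=0$ otherwise. The last denominator is $\alpha^{|\lambda|}|\lambda|!$. Hence
$$\alpha^{|\mu|-\mu_1}J^\star_\mu=\alpha^{-\mu_1}Y_{J_\mu}=\alpha^{-\mu_1}H'_\mu\,Y_{Q_\mu}.\tag{8}$$

Jack duality [M, VI.10] is an algebra isomorphism and an isometry from parameter $\alpha$ to parameter $1/\alpha$. It sends $J^{(\alpha)}_\lambda$ to $\alpha^{|\lambda|}J^{(1/\alpha)}_{\lambda'}$. Consequently
$$Y_{J_\mu}(\lambda;\alpha)=\alpha^{2|\mu|}\,Y_{J_{\mu'}}(\lambda';1/\alpha).\tag{9}$$
Equivalently, $Y_{Q_\mu}(\lambda)$ equals $P^*_{\mu'}(\lambda')$ at parameter $1/\alpha$. Okounkov's tableau formula [OO, (2.4)] then becomes, for any $r\ge\lambda_1$,
$$Y_{Q_\mu}(\lambda)=\sum_{\mu=\mu^0\supseteq\dots\supseteq\mu^r=\emptyset}\ \prod_{c=1}^r\Bigl(\psi'_{\mu^{c-1}/\mu^c}\prod_{s\in\mu^{c-1}/\mu^c}(\lambda'_c+\operatorname{ct}(s))\Bigr).\tag{10}$$
Each step of the chain is a vertical strip, possibly empty.

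Define a degree-lowering operator by summing over *nonempty* vertical strips:
$$U_nQ_\mu=\sum_\nu\psi'_{\mu/\nu}\prod_{s\in\mu/\nu}(n+\operatorname{ct}(s))\;Q_\nu.$$
Let $\varepsilon$ take the constant term of a symmetric function, and put $n_j=p_1+\dots+p_j$. By (10),
$$\begin{aligned}Y_f(\mathbf r^{\mathbf p})&=\varepsilon\bigl((1+U_{n_1})^{r_1}\cdots(1+U_{n_d})^{r_d}f\bigr)\\&=\sum_{\mathbf b}\binom{\mathbf r}{\mathbf b}\,\varepsilon\bigl(U_{n_1}^{b_1}\cdots U_{n_d}^{b_d}f\bigr).\end{aligned}\tag{11}$$

### 4.2. Polynomiality

Jack polynomials have coefficients in $\mathbb Q[\alpha]$, so each value of (8) is a Laurent polynomial in $\alpha$. The product $H'_\mu$ is divisible by $\alpha^{\mu_1}$, and (10) is regular at $0$. The values of (8) therefore lie in $\mathbb Q[\alpha]$. So do its Newton coefficients, which are integer linear combinations of values.

### 4.3. Proof of Theorem B(1)

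Let $R\subseteq\mathbb Q(\alpha)$ be a semiring containing $\mathbb N[\alpha]$. Let $\mathcal C_j(m)$ be the set of $R$-linear combinations of those $\binom{\mathbf p}{\mathbf a}$ with $|\mathbf a|\ge m$ and $a_i=0$ for $i>j$. For such $\mathbf a$, with $\mathbf e_i$ the unit vectors,
$$(n_j-l)\binom{\mathbf p}{\mathbf a}=(|\mathbf a|-l)\binom{\mathbf p}{\mathbf a}+\sum_{i\le j}(a_i+1)\binom{\mathbf p}{\mathbf a+\mathbf e_i}.$$
This is a multivariate form of the recurrence behind rook factorization [GJW]. A similar one-variable argument appears in [BF]. It gives
$$(n_j-l)\,\mathcal C_j(m)\subseteq\mathcal C_j(m)\quad(0\le l\le m),\qquad (n_j-m)\,\mathcal C_j(m)\subseteq\mathcal C_j(m+1).\tag{12}$$

By (11), it suffices to study
$$\Gamma_t(f)=\varepsilon(U_{n_{j_1}}\cdots U_{n_{j_t}}f),\qquad 1=j_0\le j_1\le\dots\le j_t.$$
Take $R$ to consist of $0$ and the rational functions that are finite and positive on $(0,\infty)$. We claim that
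$$\Gamma_t(Q_\mu)\in\mathcal C_{j_t}(\ell(\mu)).$$

This is clear for $t=0$. For $t>0$, put $j=j_t$. Then
$$\Gamma_t(Q_\mu)=\sum_\nu\psi'_{\mu/\nu}\prod_{s\in\mu/\nu}(n_j+\operatorname{ct}(s))\ \Gamma_{t-1}(Q_\nu),$$
and $\Gamma_{t-1}(Q_\nu)\in\mathcal C_j(\ell(\nu))$ by induction.

Add the cells of $\mu/\nu$ to $\nu$ in increasing order of row index, so that every intermediate shape is a partition. Suppose the current shape has $m$ rows. A cell in an existing row $i\le m$ contributes $n_j-(i-1)$ plus an element of $\mathbb N\alpha$, and this factor preserves $\mathcal C_j(m)$. A cell that starts a new row contributes exactly $n_j-m$, which maps $\mathcal C_j(m)$ into $\mathcal C_j(m+1)$.

This proves the claim. Together with (8) and (11), it proves Theorem B(1). ∎

## 5. Proof of Theorem B(2)

To avoid the denominators of $\psi'$, we replace the Jack basis by a redundant spanning set.

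Let $V$ be the span of the $J_{(a,b)}$ with $a\ge b\ge0$. Define operators on $V$ by
$$\mathsf BJ_{(a,b)}=J_{(a+1,b+1)},\qquad \Omega J_{(a,b)}=b(\alpha a+1)J_{(a,b)},\qquad \partial=\alpha^{-1}e_1^\perp.$$
For $u,v,w\in\mathbb N$ put
$$F_{u,v,w}=\mathsf B^w\bigl(J_{(u)}J_{(v)}\bigr).$$
The product $J_{(u)}J_{(v)}$ lies in $V$ by the Pieri rule, and $J_{(a,b)}=F_{a-b,0,b}$. In the formulas below, every term with a negative index has coefficient zero.

**Lemma 4.** On $V$ we have $e_2^\perp=\alpha\mathsf B^{-1}\Omega$. Moreover,
$$\Omega F_{u,v,w}=w\bigl(\alpha(u+v+w)+1\bigr)F_{u,v,w}+\alpha uv\,F_{u-1,v-1,w+1},\tag{13}$$
$$\partial F_{u,v,w}=uF_{u-1,v,w}+vF_{u,v-1,w}+w\bigl(F_{u+1,v,w-1}+F_{u,v+1,w-1}\bigr).\tag{14}$$

*Proof.* The Pieri rule gives
$$e_2^\perp J_{(a,b)}=\alpha b(\alpha a+1)J_{(a-1,b-1)},\qquad \partial J_{(u)}=uJ_{(u-1)}.$$
This proves the first assertion.

The operator $\sum_ke_k^\perp$ is a ring homomorphism, so
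$$e_2^\perp(J_{(u)}J_{(v)})=\alpha^2uv\,J_{(u-1)}J_{(v-1)}.$$
This is (13) for $w=0$. The general case follows because, in degree $k$,
$$\Omega\mathsf B^w=\mathsf B^w\bigl(\Omega+w(\alpha(k+w)+1)\bigr).$$

For (14) we use the Laplace–Beltrami operator
$$L=\frac\alpha2\sum_ix_i^2\partial_{x_i}^2+\sum_{i\ne j}\frac{x_ix_j}{x_i-x_j}\partial_{x_i},\qquad LJ_\nu=\Bigl(\sum_{s\in\nu}\operatorname{ct}(s)\Bigr)J_\nu.$$
Put
$$M_N=Ne_1+[L,e_1]=Ne_1+\alpha\sum_i x_i^2\partial_{x_i}.$$
Identify the span of the $J_\nu$ having at most $N$ rows with the symmetric polynomials in $N$ variables, through
$$J_\nu\longmapsto J_\nu(x_1,\dots,x_N)/J_\nu(1^N).$$
By (2), $M_N$ preserves this span and becomes multiplication by $x_1+\dots+x_N$. Taking $N=1$ gives $M_1J_{(u)}=J_{(u+1)}$. The Leibniz rule then gives
$$M_2(J_{(u)}J_{(v)})=J_{(u+1)}J_{(v)}+J_{(u)}J_{(v+1)}.$$

For $N=2$, the operator $\mathsf B$ becomes multiplication by $x_1x_2$, and $\partial$ becomes $\partial_{x_1}+\partial_{x_2}$. To see the latter, note that by (8) and the binomial theorem [OO, (3.2), (3.8)], both operators have matrix entries $\alpha^{|\nu|}P^*_\nu(\mu)/H'_\nu$ for $|\nu|=|\mu|-1$.

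Hence $[\partial,\mathsf B^w]=w\mathsf B^{w-1}M_2$. Since $\partial$ is a derivation on symmetric functions, (14) follows. ∎

On $V$, write $U_n=U_n^{(1)}+U_n^{(2)}$ according to the size of the strip. In degree $k$ we have $L=\alpha\binom k2-\Omega$, so
$$U_n^{(1)}=\alpha(n\partial+\partial L-L\partial)=\alpha\bigl((n+\alpha(k-1))\partial+\Omega\partial-\partial\Omega\bigr).$$
Substitute (13) and (14), with $k=u+v+2w$. The terms with third index $w+1$ cancel, leaving
$$\begin{aligned}\alpha^{-1}U_n^{(1)}F_{u,v,w}={}&u\bigl(n+\alpha(u+2w-1)\bigr)F_{u-1,v,w}\\&+v\bigl(n+\alpha(v+2w-1)\bigr)F_{u,v-1,w}\\&+w\bigl(n-1+\alpha(w-1)\bigr)\bigl(F_{u+1,v,w-1}+F_{u,v+1,w-1}\bigr).\end{aligned}\tag{15}$$

The strip $(a+1,b+1)/(a,b)$ has content factor
$$(n+\alpha a)(n-1+\alpha b)=(n-1)\bigl(n+\alpha(a+b)\bigr)+\alpha b(\alpha a+1).$$
Thus, in degree $k\ge2$,
$$U_n^{(2)}=\alpha\Bigl((n-1)\bigl(n+\alpha(k-2)\bigr)+\alpha\Omega\Bigr)\mathsf B^{-1}\Omega.\tag{16}$$

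By (13), (15) and (16), $U_nF_{u,v,w}$ is a linear combination of the $F$'s with coefficients in $\mathbb N[\alpha,n-1]$. The coefficient of $F_{0,0,0}$ is an $\mathbb N[\alpha]$-multiple of $n$ or of $n(n-1)$.

Now take $R=\mathbb N[\alpha]$ in (12). Multiplication by $n_j-1$ preserves $\mathcal C_j(1)$, while $n_j$ and $n_j(n_j-1)$ map $\mathcal C_j(0)$ into $\mathcal C_j(1)$. Induction on $t$ gives
$$\Gamma_t(F_{u,v,w})\in\mathcal C_{j_t}\bigl(\min(1,u+v+2w)\bigr).$$
By (11), the Newton coefficients of $Y_{J_\mu}$ lie in $\mathbb N[\alpha]$ whenever $\mu$ has at most two rows.

Conjugating $\mathbf r^{\mathbf p}$ exchanges $(p_1,\dots,p_d)$ with $(r_d,\dots,r_1)$. By (9), the Newton coefficients of $Y_{J_\mu}$ therefore lie in $\mathbb N[\alpha,\alpha^{-1}]$ whenever $\mu$ has at most two columns.

In both cases the Newton coefficients of (8) lie in $\mathbb N[\alpha,\alpha^{-1}]$. They are polynomials by Section 4.2, so they lie in $\mathbb N[\alpha]$. ∎
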